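# Approximating min-distance parameters within 2 + ε in general directed graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

The min-distance between vertices $u,v$ of a directed graph is $\min\{d(u,v),d(v,u)\}$. Since 2019, the best factor known in truly subquadratic time for min-diameter and min-radius has been 3, while hardness is known only below 2. We close this gap with a $(2+\varepsilon)$-approximation in $\tilde O_\varepsilon(m\sqrt n)$ time, which also applies to all min-eccentricities. For min-diameter and min-radius in unweighted graphs we achieve factor exactly 2.

We also give a near-linear $(3+\varepsilon)$-approximation for min-radius and min-eccentricities, and the first subquadratic constant-factor approximation for bichromatic min-diameter in general graphs.

## 1. Introduction

Let $G=(V,E)$ be a weakly connected digraph with $n\ge2$ vertices, $m$ edges, and nonnegative integer weights bounded by $\mathrm{poly}(n)$. Define

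$$d_{\min}(u,v)=\min\{d(u,v),d(v,u)\},\qquad \mathrm{ecc}(v)=\max_w d_{\min}(v,w).$$

The *min-radius* and *min-diameter* are the smallest and largest of the *min-eccentricities* $\mathrm{ecc}(v)$. If each vertex is red or blue, the *bichromatic min-diameter* is the largest min-distance between vertices of different colours. An $\alpha$-approximation of $x$ is a number in $[x,\alpha x]$.

### Previous work

Abboud, Vassilevska Williams and Wang [1] introduced min-distance. They showed that a $(2-\varepsilon)$-approximation in time $O(m^{2-\gamma})$ gives a truly subquadratic algorithm for Hitting Set (from min-radius) or Orthogonal Vectors (from min-diameter). Berger, Kaufmann and Vassilevska Williams [4] extended the min-diameter reduction to unweighted graphs. They also gave a reduction at factor $3-\varepsilon$ for weighted bichromatic min-diameter.

For DAGs, Dalirrooyfard and Kaufmann [7] reached factor 2 for min-radius. For general graphs the best known bounds were as follows, for fixed $\varepsilon$.

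| Problem | Best previous result | This paper |
|---|---|---|
| Min-diameter | 3 in $\tilde O(m\sqrt n)$ [8], then in $\tilde O(m)$ [10] | $2+\varepsilon$ in $\tilde O(m\sqrt n)$ |
| Min-radius | 3 in $\tilde O(m\sqrt n)$ [8] | $2+\varepsilon$ in $\tilde O(m\sqrt n)$ |
| Min-radius | 4 in $\tilde O(m)$ [6] | $3+\varepsilon$ in $\tilde O(m)$ |
| Min-eccentricities | $5+\varepsilon$ [6, 8]; $3+\varepsilon$ if unweighted, in $\tilde O(m\sqrt n)$ [8] | $2+\varepsilon$ in $\tilde O(m\sqrt n)$; $3+\varepsilon$ in $\tilde O(m)$ |
| Bichromatic min-diameter | only a finiteness test [4] | $3+\varepsilon$ in $\tilde O(m^{4/3}n^{1/3})$ |

### New results

Let $1/\mathrm{poly}(n)\le\varepsilon\le1$. All algorithms are randomized and combinatorial. Their guarantees hold with high probability (w.h.p.), meaning probability $1-n^{-c}$ for any desired constant $c$.

**Theorem 1 (main).**

(a) Min-diameter and min-radius can be $(2+\varepsilon)$-approximated in time $\tilde O(m\sqrt{n/\varepsilon})$. All min-eccentricities can be $(2+\varepsilon)$-approximated in time $\tilde O(m\sqrt n/\varepsilon^{3/2})$.

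(b) In unweighted graphs, min-diameter and min-radius can be 2-approximated in time $\tilde O(mn^{3/4})$.

**Theorem 2.** Suppose all min-eccentricities of weighted digraphs can be 2-approximated in time $O(m^{2-\gamma})$, where $0<\gamma<1$. Then directed cycles of any fixed length can be detected in time $\tilde O(m^{2-\gamma})$.

So under the $k$-Cycle Hypothesis [3], the $\varepsilon$ cannot be removed for weighted min-eccentricities.

**Theorem 3.** Min-radius can be $(3+\varepsilon)$-approximated in time $\tilde O(m/\varepsilon)$, and all min-eccentricities in time $\tilde O(m/\varepsilon^2)$.

**Theorem 4.** Bichromatic min-diameter can be $(3+\varepsilon)$-approximated in time $\tilde O(m(mn/\varepsilon)^{1/3})$.

Theorem 3 answers a question of Kirkpatrick [10] up to the $\varepsilon$. Theorem 4 gives, up to the $\varepsilon$, the factor asked for in [4], although not in the time $\tilde O(m\sqrt n)$ suggested there.

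The constants 2 and 3 in Theorems 1 and 4 match the reductions in [1, 4]. The diameter reductions are usually quoted under SETH. Since a refutation of ETH has been announced [11], we claim optimality only relative to Orthogonal Vectors and Hitting Set themselves. Our theorems are unconditional.

### The idea

Dalirrooyfard and Kaufmann [7] keep only the $k$ extreme vertices of each ball in topological order. A hitting set provides a jumping-off vertex that serves everything beyond them. For min-radius, they confine the exact computations to short intervals of the order.

We show that neither step needs an order. The vertices that might have eccentricity at most $r$ form a near-tournament under the relation $d(c,s)\le r$. In a near-tournament, all but a few vertices of a set have an arc to one of $O(\log n)$ sampled members of that set. We apply this to the sources at roughly equal distance to a vertex $y$. Almost all of them can jump to a sampled source and use its paths through $y$, at an extra cost of about $r$. Only the few remaining sources need to search past $y$.

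Pruning Dijkstra searches by rounds of sampling comes from Chechik, Liu, Rotem and Sidford [5]. Charging the searches to the vertices they visit follows Thorup and Zwick [12]. The tournament $\prec$ below is from [8]. Section 6 builds on the padded recursion of Chechik and Zhang [6].

## 2. Preliminaries

To *search* $v$ is to run Dijkstra's algorithm to and from $v$, in time $\tilde O(m)$. For a threshold $r$, two vertices are *far* if their min-distance exceeds $r$.

For $u\ne v$, write $u\prec v$ if $d(u,v)<d(v,u)$, breaking ties by vertex number. This is a tournament, not necessarily transitive. If $u\prec v$ and the pair is not far, then $d(u,v)\le r$.

### From tests to estimates

An *$(r,r')$-test* accepts every vertex with $\mathrm{ecc}\le r$ and rejects every vertex with $\mathrm{ecc}>r'$.

Let $\alpha\in\{2,3\}$ and $\eta=\varepsilon/5$. Put $r_j=(1+\eta)^j/8$ for $0\le j\le J$, where $J=\tilde O(1/\varepsilon)$ and $r_J$ exceeds every finite distance. Consider the $(r_j,(\alpha+\eta)r_j)$-tests.

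A vertex accepted at $j=0$ has eccentricity 0, and one rejected at $j=J$ has eccentricity $\infty$. Any other vertex is rejected at some $j-1$ and accepted at $j$. Then $(\alpha+\eta)r_j$ approximates its eccentricity within $(\alpha+\eta)(1+\eta)\le\alpha+\varepsilon$.

Thus $\tilde O(1/\varepsilon)$ tests approximate all eccentricities. For min-radius, replace "accepted" by "some vertex is accepted". For min-diameter, replace it by "all vertices are accepted". In these two cases binary search finds a suitable $j$ with $O(\log J)$ tests.

### Random pivots

**Lemma 5.** Let $U$ be the vertex set of a tournament $\prec$, and let $c\in U$. For $p\in U$, keep whichever of $\{u:u\prec p\}$ and $\{u:p\prec u\}$ contains $c$, and keep nothing if $p=c$. For uniform $p$, the expected size of the kept set is at most $3|U|/4$.

*Proof.* Let $O=\{p:c\prec p\}$ and $I=\{p:p\prec c\}$. Every pivot discards itself. For any two vertices of $O$, one discards the other when used as pivot, and the same holds in $I$. The pivot $c$ discards everything. Summed over all pivots, the number of discards is at least

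$$\frac{|O|^2+|I|^2}{2}+|U|\ \ge\ \frac{(|U|-1)^2}{4}+|U|\ \ge\ \frac{|U|^2}{4}.\qquad\blacksquare$$

For $k\ge1$, a *$k$-sample* of a nonempty set $C\subseteq V$ consists of $T=\Theta(\log n)$ batches. Each batch is a sequence of $\lceil |C|/k\rceil$ independent uniform elements of $C$.

**Lemma 6.** Fix $U_0\subseteq C$ and a rule $f(U,p)\subseteq U$. If batch $j$ meets $U_{j-1}$, call its first entry $p$ in $U_{j-1}$ a *pivot* and set $U_j=f(U_{j-1},p)$. Otherwise set $U_j=U_{j-1}$.

Suppose that for every $U$ with $|U|>2k$ that can occur, the average of $|f(U,p)|$ over $p\in U$ is at most $3|U|/4$. Then $|U_T|\le2k$ w.h.p.

*Proof.* Let $\Phi_j=|U_j|$ if $|U_j|>2k$, and $\Phi_j=0$ otherwise. If $\Phi_{j-1}>0$, batch $j$ meets $U_{j-1}$ with probability at least $1-e^{-2}>1/2$. Given that it does, the pivot is uniform in $U_{j-1}$. Hence $\mathbb E\Phi_j\le\frac78\mathbb E\Phi_{j-1}$, and $\Pr[\Phi_T>0]\le n(7/8)^T$. ∎

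### Comparing strings

Given $O(n)$ strings of length $N$, we can name their substrings on dyadic intervals in time $\tilde O(nN)$, by sorting pairs of names level by level [9]. The substring on any given interval is then identified by $O(\log N)$ names. So in logarithmic time we can test whether two strings agree on an interval, or find a position where two unequal strings differ.

## 3. Pruned searches in a near-tournament

**Lemma 7.** Let $\Rightarrow$ be a relation on a nonempty set $C\subseteq V$ such that:

1. for each $c\in C$, at most $k$ vertices $s\in C$ satisfy neither $c\Rightarrow s$ nor $s\Rightarrow c$;
2. after $s$ has been searched, $c\Rightarrow s$ and $s\Rightarrow c$ can be evaluated in constant time.

Let $S$ be a $k$-sample of $C$, and let $h,\delta>0$ with $h/\delta\le\mathrm{poly}(n)$. W.h.p., in time

$$\tilde O\big(mn/k+mk(1+h/\delta)\big)$$

we can search all of $S$ and compute sets $F^+(c)\subseteq\{w:d(c,w)\le h\}$ and $F^-(c)\subseteq\{w:d(w,c)\le h\}$ for all $c\in C$, with these properties:

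- If $d(c,w)\le h$ and $w\notin F^+(c)$, then some $s\in S$ has $c\Rightarrow s$ and $d(s,w)\le d(c,w)+\delta$.
- If $d(w,c)\le h$ and $w\notin F^-(c)$, then some $s\in S$ has $s\Rightarrow c$ and $d(w,s)\le d(w,c)+\delta$.

*Proof.* We construct $F^+$. For $F^-$, reverse the edges and the relation. Begin by searching all of $S$.

**Jumping-off vertices.** The *level* of a number $x$ is $\lfloor x/\delta\rfloor$. Let $L\ge1$ be the smallest power of two exceeding $h/\delta$. For each $y\in V$ and each dyadic interval $I\subseteq\{0,\dots,L-1\}$, define

$$A(y,I)=\{c\in C:\text{the level of }d(c,y)\text{ is in }I\}.$$

Run the process of Lemma 6 from $U_0=A(y,I)$, with $f(U,p)=\{u\in U:u\not\Rightarrow p\}$. Let $P(y,I)$ be its set of at most $T$ pivots.

If $|U|>2k$, assumption 1 shows that at least $|U|^2/2$ ordered pairs $(u,p)$ in $U$ are related in some direction. At least half of them satisfy $u\Rightarrow p$, so Lemma 6 applies. W.h.p., for all $y$ and $I$,

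$$\big|\{c\in A(y,I):c\not\Rightarrow p\text{ for all }p\in P(y,I)\}\big|\le2k.\tag{1}$$

The sets $A(y,I)$ are never constructed. To find the pivots for $y$, scan $S$ in order. Each entry $s$ has known distance $d(s,y)$ and belongs to $O(\log 2L)$ of the sets $A(y,I)$. Its membership in the current set of each such process is decided by comparing it with at most $T$ earlier pivots. The total time is $\tilde O(n|S|+nL)$.

**The search from $c$.** Run Dijkstra's algorithm from $c$ until the smallest key exceeds $h$. When a vertex $y$ is extracted with a key of level $\ell$, partition $\{0,\dots,\ell\}$ into $O(\log 2L)$ dyadic intervals.

If $c\Rightarrow p$ for some $p\in P(y,I)$ with $I$ in this partition, discard $y$ permanently without relaxing its edges. Otherwise add $y$ to $F^+(c)$ and relax its outgoing edges.

**Correctness.** Keys are lengths of paths, so every vertex of $F^+(c)$ is within distance $h$ from $c$.

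Suppose $d(c,w)\le h$ and $w\notin F^+(c)$. Let $y$ be the first vertex outside $F^+(c)$ on a shortest path from $c$ to $w$. By induction along the path, all vertices up to and including $y$ are extracted with their true distances as keys. So $y$ was discarded because of some $p\in S$ with $c\Rightarrow p$, where the level of $d(p,y)$ is at most that of $d(c,y)$. Therefore

$$d(p,w)\le d(c,y)+\delta+d(y,w)=d(c,w)+\delta.$$

**Time.** Suppose $y\in F^+(c)$. The true distance $d(c,y)$ is at most the key of $y$. Hence $c\in A(y,I)$ for one of the intervals tested, and $c$ belongs to the set in (1).

There are fewer than $2L$ dyadic intervals, so $y$ lies in at most $4kL$ sets $F^+(c)$. All searches together therefore perform $O(mkL)$ relaxations and extractions, each in polylogarithmic time. ∎

Write $F(c)=F^+(c)\cup F^-(c)$. Given $r$, say that $s\in S$ *covers* $(c,w)$ if

$$\big(c\Rightarrow s\text{ and }d(s,w)\le r+\delta\big)\quad\text{or}\quad\big(s\Rightarrow c\text{ and }d(w,s)\le r+\delta\big).$$

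For $h\le r$, Lemma 7 gives

$$d_{\min}(c,w)\le h\ \Longrightarrow\ w\in F(c)\text{ or }(c,w)\text{ is covered}.\tag{2}$$

To detect covered pairs, define strings $\sigma_c$ and $\tau_w$ indexed by the entries of $S$. Their letters are subsets of $\{+,-\}$:

- $\sigma_c[s]$ contains $+$ iff $c\Rightarrow s$, and contains $-$ iff $s\Rightarrow c$.
- $\tau_w[s]$ contains $+$ iff $d(s,w)>r+\delta$, and contains $-$ iff $d(w,s)>r+\delta$.

Then $s$ covers $(c,w)$ exactly when $\sigma_c[s]\not\subseteq\tau_w[s]$. This gives the following.

**Observation 8.** If $\sigma_c[s]=\varnothing$ or $\tau_w[s]=\{+,-\}$, then $s$ does not cover $(c,w)$. At any other position, $s$ covers $(c,w)$ iff $\sigma_c[s]\ne\tau_w[s]$.

## 4. Proof of Theorem 1

### Making the candidates a near-tournament

**Lemma 9.** Given $r$ and $1\le k\le n$, in time $\tilde O(mn/k)$ we can find a set $C$ containing every vertex with $\mathrm{ecc}\le r$, such that w.h.p. every $w\in V$ is far from at most $k$ vertices of $C$.

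*Proof.* Start with $C=B=V$. Let $\varphi(w)$ be the number of vertices in the current $C$ that are far from $w$. Repeat the following $O(\log n)$ times, stopping if $B$ is empty.

1. Search $q=\lceil16n/k\rceil$ independent uniform vertices of $B$. Delete from $C$ every vertex far from one of them.
2. Select each vertex of $C$ independently with probability $\pi=\min\{1,\lambda\ln n/k\}$, for a large constant $\lambda$. Search the selected vertices. Keep in $B$ only the vertices far from at least $\pi k/2$ of them.

The time is as stated, and no vertex with $\mathrm{ecc}\le r$ is deleted from $C$. By Chernoff bounds, step 2 w.h.p. keeps every $w\in B$ with $\varphi(w)>k$ and drops every $w$ with $\varphi(w)<k/4$. Since $\varphi$ never increases, it suffices to show that $B$ becomes empty.

A vertex of $C$ that is far from a fraction $x$ of $B$ survives step 1 with probability $(1-x)^q$. Since $x(1-x)^q\le1/q$, after step 1 we have

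$$\mathbb E\sum_{w\in B}\varphi(w)\le n|B|/q\le k|B|/16.$$

So in expectation at most $|B|/4$ vertices of $B$ have $\varphi(w)\ge k/4$. Allowing for the small error probability in step 2, each round at least halves the expected size of $B$. Thus $B$ is empty w.h.p. after $O(\log n)$ rounds. ∎

### An $(r,2r+\delta)$-test

Let $0<\delta\le r$ and $1\le k\le n$.

**Step 1.** Compute $C$ by Lemma 9 and reject all other vertices. Stop if $C$ is empty.

**Step 2.** Apply Lemma 7 with $h=r$ and a fresh sample $S$, where $c\Rightarrow s$ means $d(c,s)\le r$. Accept a vertex of $S$ if its exact eccentricity is at most $r$, and reject it otherwise. Reject every vertex far from a vertex of $S$. Call the undecided vertices *live*.

**Step 3.** Build a binary tree whose root holds $C$. For $j=1,\dots,T$, consider each current leaf $U$ that meets batch $j$, and let $p$ be the first entry of that batch in $U$. Give this leaf the pivot $p$, the left child $\{u\in U:u\prec p\}$, and the right child $\{u\in U:p\prec u\}$. Every live vertex lies in a final leaf.

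**Step 4.** For each $w\in V$, descend from the root. At a node with pivot $p$:

- if $d(p,w)\le r$, visit only the right child;
- otherwise, if $d(w,p)\le r$, visit only the left child;
- otherwise, visit both children.

List the pair $(c,w)$ for every live $c$ in a visited leaf.

**Step 5.** Reject a live vertex $c$ if some listed pair $(c,w)$ is uncovered and has $w\notin F(c)$. Accept the other live vertices.

**Correctness.** The decisions in Steps 1 and 2 are correct. By (2), a vertex rejected in Step 5 has eccentricity greater than $r$.

Now let $c$ be accepted in Step 5, and let $w\in V$. If $(c,w)$ was listed, then it is covered or $w\in F(c)$. In both cases $d_{\min}(c,w)\le2r+\delta$.

If $(c,w)$ was not listed, the descent skipped the child containing $c$ at some pivot $p$. Then either $c\prec p$ and $d(p,w)\le r$, or $p\prec c$ and $d(w,p)\le r$. Since $c$ is live, it is not far from $p$. Hence $d_{\min}(c,w)\le2r$.

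**Time.** Lemma 9 supplies assumption 1 of Lemma 7. Apply Lemmas 5 and 6 to the successive tree nodes containing a fixed vertex. A union bound shows that w.h.p. every final leaf has at most $2k$ vertices.

For each $w$, the expected number of entries of $S$ far from $w$ is at most

$$T\left\lceil\frac{|C|}{k}\right\rceil\frac{\min\{k,|C|\}}{|C|}\le2T.$$

By a Chernoff bound, this number is $O(\log n)$ for all $w$ w.h.p. The descent for $w$ branches only at pivots far from $w$, so it reaches $O(\log n)$ leaves. In total, $\tilde O(nk)$ pairs are listed.

The same bound shows that $\tau_w$ has only $O(\log n)$ letters equal to $\{+,-\}$. For live $c$, the string $\sigma_c$ has no empty letter. By Observation 8, $(c,w)$ is uncovered iff the two strings agree on the $O(\log n)$ intervals left after removing those positions. After $\tilde O(n|S|)$ preprocessing, each listed pair therefore takes polylogarithmic time.

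The test runs in time $\tilde O(mn/k+mkr/\delta)$. If $r/\delta\le n$, take $k=\sqrt{n\delta/r}$. Otherwise search every vertex. Either way the time is $\tilde O(m\sqrt{nr/\delta})$. Taking $\delta=\eta r$ in Section 2 proves part (a).

### Unweighted graphs

For an integer $r\ge1$, run the test with

$$\delta=1/2,\qquad k=n^{1/4},\qquad h=\min\{r,\sqrt n\}.$$

Also search a random set $Q$ of $O(\sqrt n\log n)$ vertices. W.h.p., $Q$ meets a shortest path from $u$ to $v$ whenever $\sqrt n<d(u,v)<\infty$. In Step 5, ignore a listed pair if a path through $Q$ shows that its min-distance is at most $r$.

A listed pair with min-distance at most $h$ causes no rejection, by (2). A listed pair with min-distance in $(h,r]$ is ignored. Accepted vertices have eccentricity at most $2r+1/2$, and hence at most $2r$. So this is an $(r,2r)$-test, and its time is

$$\tilde O(mn/k+mkh+m|Q|+nk|Q|)=\tilde O(mn^{3/4}).$$

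The min-radius and min-diameter are at least 1. If the test fails at $r=n$, the parameter is infinite. Otherwise binary search finds an integer $r$ such that the parameter exceeds $r-1$ and is at most $2r$. Output $2r$. This proves part (b). ∎

## 5. Proof of Theorem 2

By colour-coding [2], detecting a directed cycle of fixed length $\ell$ reduces to $O(\log n)$ instances of the following problem: given a digraph $H$ and pairs $(u_i,v_i)$ for $1\le i\le q$, does some $u_i$ reach $v_i$? To see this, colour the vertices randomly by $\mathbb Z_\ell$ and keep only the edges that increase the colour by one. Then split each vertex of colour 0 into a source $u_i$ and a sink $v_i$.

Put $r=q$, and give all edges of $H$ weight 0. Add vertices $c_i,w_i$ for $1\le i\le q$, vertices $g_1,\dots,g_{q+1}$, and a vertex $z$. Add these edges for all $1\le i\le q$ and $x\in V(H)$:

| Edges | Weight |
|---|---|
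| $c_i\to u_i$ | $i$ |
| $v_i\to w_i$ | $r-i$ |
| $c_i\to g_{i+1}$, $\ w_i\to g_{i+1}$, $\ x\to z$ | $r$ |
| $g_i\to g_{i+1}$, $\ g_i\to c_i$, $\ g_i\to w_i$, $\ z\to c_i$ | $0$ |

The new graph has linear size. The vertex $c_i$ is within min-distance $r$ of $V(H)\cup\{z\}$ through $z$. Through the $g$-path, it is within min-distance $r$ of every $g_j$, and of $c_j$ and $w_j$ for $j\ne i$. If $u_i$ reaches $v_i$ in $H$, then also $d(c_i,w_i)\le r$, so $\mathrm{ecc}(c_i)\le r$.

Suppose instead that $u_i$ does not reach $v_i$ in $H$. Call $c_j$ and $w_j$ the terminals of index $j$. Take any path between $c_i$ and $w_i$, in either direction, and cut it at its terminals. A segment from index $j$ to index $l$ has one of three forms:

1. It goes from $c_j$ through $H$ to $w_l$, and has length $r+j-l$.
2. It goes through the $g$-path, has $l>j$, and has length $r$.
3. It goes from $c_j$ through $H$ and $z$ to $c_l$, and has length $r+j$.

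Every segment has length at least $r+j-l$, with equality only in form 1. The index differences telescope to zero.

The path cannot be a single segment, since that segment would have form 1 and $u_i$ would reach $v_i$. Two consecutive segments cannot both have form 1. So the path has length greater than $2r$, and $\mathrm{ecc}(c_i)>2r$.

A 2-approximation of $\mathrm{ecc}(c_i)$ is therefore at most $2r$ iff $u_i$ reaches $v_i$. ∎

## 6. Proof of Theorem 3

We give an $(r,3r+\delta)$-test in time $\tilde O(mr/\delta)$ for $0<\delta\le r$. The new point is that a separation of just $r+\delta$ between recursive subproblems bounds their overlap.

The test works in rounds. Each round receives a set $W_0$ of *targets*, initially $V$. It rejects some vertices and *postpones* some targets, which become the targets of the next round. When no targets remain, we accept every vertex that was never rejected.

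A round is a recursion on triples $(C,W,H)$, starting from $(V,W_0,G)$. Here $H$ is an induced subgraph containing the *terminals* $C\cup W$. We maintain the invariant

$$d_H(u,v)=d(u,v)\quad\text{for all terminals }u,v\text{ with }d(u,v)\le r.$$

Thus searching a terminal in $H$ identifies exactly the terminals far from it. Let $D=\Theta(\log n)$ be sufficiently large. A call does the following, stopping if $C$ or $W$ is empty before the pivot is chosen.

1. Search $\Theta(D\log n)$ uniform vertices of $W$ in $H$. Reject, and remove from $C$, every vertex of $C$ far from one of them.
2. Choose a uniform $p\in C$ and search it in $H$. Remove all terminals far from $p$, rejecting those in $C$ and postponing those in $W$.
3. Remove every terminal $v$ with $\max\{d_H(v,p),d_H(p,v)\}\le2r+\delta$. This includes $p$.
4. Partition the remaining terminals into $X^-=\{v:d_H(v,p)\le r\}$ and $X^+=\{v:d_H(p,v)\le r\}$. For each $X\in\{X^-,X^+\}$, recurse on $C\cap X$, $W\cap X$, and the subgraph of $H$ induced by
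$$\{y:d_H(X,y)+d_H(y,X)\le r\}.$$

Step 4 keeps every path in $H$ of length at most $r$ between terminals of $X$. So the invariant is preserved, and all rejected vertices have $\mathrm{ecc}>r$.

**Accuracy.** Suppose that in this round $c$ is not rejected and $w\in W_0$ is not postponed. Consider the deepest call with $c\in C$ and $w\in W$. Neither vertex is far from its pivot $p$.

If either is removed in step 3, routing through $p$ gives $d_{\min}(c,w)\le3r+\delta$. Otherwise step 4 separates them, and $d_{\min}(c,w)\le2r$. Every vertex is eventually a target that is not postponed, so accepted vertices have $\mathrm{ecc}\le3r+\delta$.

**Number of rounds.** Apply Lemma 5 to the tournament $\prec$ of $H$. At each level, the set $C$ containing a fixed vertex shrinks in expectation to at most $3/4$ of its size, counting the size as 0 once the vertex is removed. So w.h.p. the recursion has at most $D$ levels.

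After step 1, w.h.p. every vertex of $C$ is far from at most $|W|/(2D)$ targets in $W$. The sets $W$ on one level are disjoint. A round therefore postpones at most $|W_0|/2$ targets, and there are $O(\log n)$ rounds.

**Overlap.** If $u\in X^+$ and $v\in X^-$, then $d_H(p,u)\le r$, while $d_H(p,v)>2r+\delta$ by step 3. Hence

$$d_H(X^+,X^-)>r+\delta.\tag{3}$$

Fix a vertex $y$ and a level below the root. List the calls on that level whose graphs contain $y$ from left to right, with $X^-$ always to the left of $X^+$. Let $X_i$ be the terminal set of the $i$-th call. Let $a_i$ be the distance from $X_i$ to $y$ and $b_i$ the distance from $y$ to $X_i$, both measured in the parent's graph. Then $a_i+b_i\le r$.

For $i<j$, apply (3) at the lowest common ancestor of the two calls, whose graph contains both parents' graphs. This gives

$$a_j+b_i>r+\delta\ge a_i+b_i+\delta.$$

So $a_j>a_i+\delta$. All $a_i$ lie in $[0,r]$, so $y$ occurs in at most $1+r/\delta$ graphs on this level. The same bound follows for each edge.

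Each call takes time near-linear in the size of its graph, so the test takes time $\tilde O(mr/\delta)$. Section 2 completes the proof. ∎

## 7. Proof of Theorem 4

Given $0<\delta\le r$, we either find a far red–blue pair or certify that all red–blue pairs have min-distance at most $3r+\delta$. The binary search of Section 2 then applies. Call a pair *settled* once this bound is certified.

To *check* a vertex is to search it and stop the test if it is far from a vertex of the other colour. Assume below that the test does not stop. Then $u\prec v$ implies $d(u,v)\le r$ whenever $u,v$ have different colours and one of them is checked.

Put $t=(mnr/\delta)^{1/3}$. We show that time $\tilde O(mt)$ suffices. If $t\ge n/2$, check every vertex. Otherwise set $\kappa=m/t$ and $k=t\delta/r$. Then

$$1\le\kappa\le k,\qquad n\kappa/k=t.$$

### Classes

Put each vertex $v$ into $Q$ independently with probability $\min\{1,\lambda\deg(v)\ln n/\kappa\}$. Here $\deg$ is total degree and $\lambda$ is a large constant. W.h.p., $|Q|=\tilde O(t)$, and $Q$ meets any fixed set whose degrees sum to at least $\kappa$. Check all of $Q$.

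Two vertices of the same colour belong to the same *class* if they have the same $\prec$-relation to each vertex of $Q$ of the other colour. Same-coloured vertices in different classes have min-distance at most $2r$, through a vertex of $Q$ that distinguishes them.

A class is *large* if it has more than $k$ vertices, and *small* otherwise. The red classes depend only on the blue part of $Q$, and vice versa. So w.h.p. each large class $X$ contains a representative $\hat x\in Q$.

### Pairs involving a small class

Let $C$ be the union of the small red classes, and skip this step if it is empty. Define $a\Rightarrow s$ to mean that $a$ and $s$ lie in different classes and $d(a,s)\le2r$. Two vertices are unrelated exactly when they share a class.

Apply Lemma 7 with $h=r$, in time $\tilde O(mt)$, and check all of its sample $S$. A pair $(a,b)$ is settled if it is covered or if $b\in F(a)$. By (2), every other pair with $a\in C$ is far.

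Reorder the string positions so that the samples from each class form a contiguous block. For blue $b$, the string $\tau_b$ has no letter $\{+,-\}$. By Observation 8, $(a,b)$ is uncovered iff $\sigma_a$ and $\tau_b$ agree outside the block of $a$'s class, which may be empty.

For each blue $b$ and each block, including one empty block, store $b$ in a dictionary. The key consists of the block and the names of the parts of $\tau_b$ before and after it. This takes time $\tilde O(n|S|)$.

For each $a\in C$, one lookup now gives the list of its uncovered blue partners. Scan the list, and stop the test on finding a vertex outside $F(a)$. This examines at most $|F(a)|+1$ entries. Then repeat the whole step with the colours exchanged.

### Pairs of large classes

We treat a red class $X$ and a blue class $Y$ with $\hat x\prec\hat y$. The other orientation follows by exchanging colours. By the definition of classes,

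$$a\prec\hat y\ \text{ for all }a\in X,\qquad \hat x\prec b\ \text{ for all }b\in Y.$$

Fix $X$, and suppose two such blue classes $Y,Y'$ remain. By string comparison, find a red $q\in Q$ that distinguishes them, say with $\hat y'\prec q\prec\hat y$. For $a\in X$ and $b\in Y$ we have $a\prec\hat y'\prec q\prec b$. So all of $X\times Y$ is settled.

In total time $\tilde O(n|Q|+(n/k)^2)=\tilde O(mt)$, this leaves at most one $Y$ for each $X$. Since $(n/k)\kappa=t$, it suffices to settle each remaining $X\times Y$ with $O(\kappa)$ searches.

Let $P=\{q\in Q:q\text{ is red and }q\prec\hat y\}$. Every vertex of $P$ reaches every vertex of $Y$ within distance $r$. Compute all distances to the set $P$ with one run of Dijkstra's algorithm. If $d(a,P)\le2r$ for all $a\in X$, we are done.

Otherwise choose $a_0\in X$ with $d(a_0,P)>2r$ and check it. Define

$$K=\{z\text{ red}:z\prec\hat y,\ d(a_0,z)\le2r\},\qquad K'=\{z\text{ blue}:\hat x\prec z\prec a_0\}.$$

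The set $K$ misses $Q$ by the choice of $a_0$. The set $K'$ misses $Q$ because $\hat x$ and $a_0$ share a class. Both belong to a family of $O(n^2)$ sets defined independently of $Q$. So w.h.p. each has degree sum less than $\kappa$. Check all vertices of $K\cup K'$ and all out-neighbours of $K$.

We claim this settles every $(a,b)\in X\times Y$. This is immediate if $a\in K$ or $b\in K'$, so assume neither holds. Then $a_0\prec b$, and so $d(a_0,b)\le r$.

A shortest path from $a_0$ to $b$ starts in $K$ and ends outside $K$. Let $v$ be its first vertex outside $K$. Then $v$ is checked, $d(a_0,v)\le r$, and $d(v,b)\le r$.

- If $v$ is red, then $v\notin K$ forces $\hat y\prec v$. The route $a,\hat y,v,b$ has length at most $3r$.
- If $v$ is blue, then $v\prec a$ would give $d(a_0,a)\le2r$ and hence $a\in K$. So $a\prec v$, and the route $a,v,b$ has length at most $2r$.

This proves the claim and the theorem. ∎

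## 8. What remains open

We do not show that our running times are optimal. In particular, we do not know whether factor $2+\varepsilon$ is achievable in near-linear time. We also leave open whether factor exactly 2 is achievable in truly subquadratic time for weighted min-diameter and min-radius.
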